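\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\epsilon}
\newcommand{\IN}{{\rm in}}
\newcommand{\UP}{{\rm up}}

\title{Gravitational waves from a particle in bound orbits around a Schwarzschild black hole: a convergent rearrangement of the post-Newtonian series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The energy flux from a test particle in circular orbits around a Schwarzschild black hole was derived to the 22nd post-Newtonian (PN) order in 2012, and several waveform modes are now known to 500PN. These data indicate that the PN series, and also its latest resummation, stop converging at branch points of the renormalized angular momentum. We show that this obstruction disappears if the terms in the PN series of the two homogeneous radial solutions are summed in a different order. For circular orbits the resulting fluxes are rational functions of $v$ and $\ln v$, where $v$ is the orbital velocity. We prove that they converge to the exact total flux at every radius outside the light ring, with error $O(e^{-cN/\ln N})$ when terms up to $v^N$ are used. At the innermost stable circular orbit the error is $O(0.41^L)$, where $L$ is the highest multipole kept. We prove convergence, again exponential in $L$, for the waveform and the fluxes of every bound eccentric orbit. Finally, for a Kerr black hole we prove convergence mode by mode, with the spheroidal eigenvalue and harmonics kept exact.
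\end{abstract}

\section{Introduction}
\label{sec:intro}

Extreme mass ratio inspirals are among the main targets of the space-based gravitational wave detector LISA~\cite{LISA}. In these systems a compact object of mass $\mu$ completes a very large number of orbits close to a black hole of mass $M\gg\mu$. Their analysis requires waveforms and fluxes that remain accurate in the strong field.

The standard analytic tool is the post-Newtonian (PN) expansion in the orbital velocity $v$~\cite{Blanchet}. At leading order in $\mu/M$, black hole perturbation theory supplies both very high PN orders and the exact answer with which to compare them~\cite{ST}. It is therefore the natural setting in which to ask whether PN coefficients can deliver arbitrary accuracy in the strong field.

For circular orbits around a Schwarzschild black hole, the flux to infinity was obtained at 1.5PN in Ref.~\cite{Poisson}, at 4PN in Ref.~\cite{TS} and at 5.5PN in Ref.~\cite{TTS}. With the method of Mano, Suzuki and Takasugi (MST)~\cite{MST,MSTR}, Fujita reached 14PN~\cite{F14} and then 22PN~\cite{F22}. The 22PN flux has a relative error of about $10^{-5}$ at the innermost stable circular orbit (ISCO). The fluxes for eccentric orbits were later expanded to 19PN~\cite{Munna}. Following Ref.~\cite{DIN}, factorizations were developed that absorb the logarithms into functions of the renormalized angular momentum $\nu$~\cite{JM,ILPZ,C30,CNFM}. They led to a 30PN flux~\cite{C30} and to resummed Kerr waveforms that agree closely with numerical ones~\cite{CKerr}.

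The highest order so far is due to Parra-Martinez and Zhou~\cite{PZ}, who computed the modes $\ell=m=2,\dots,5$ for circular orbits to 500PN. From the growth of the coefficients they found that convergence ends at the nearest branch point of $\nu$. For the Schwarzschild $(2,2)$ mode this happens at orbital radius $r_0=3.08M$. They removed that branch point by a resummation, which is in turn limited by the next one. They left open how to go beyond it and how to treat more general orbits. In these high order calculations convergence is assessed numerically.

In this paper we solve both problems for a Schwarzschild black hole, and we prove convergence. Each homogeneous radial solution has a double series, in powers of $\e=2M\omega$ and of a radial variable. The PN expansion orders its terms by the total power of $v$. We keep instead the terms with at most $K$ powers of $\e$ and at most $J$ radial powers, where $J$ is sufficiently larger than $K$. No coefficient is changed, and the exact value of $\nu$ is never needed. Every mode then converges geometrically in $K$, at any frequency (Theorem~\ref{th:radial} and Sec.~\ref{sec:wronskian}). Our estimates are uniform in the multipole and the frequency. They therefore also give the total flux, for all circular orbits with $r_0>3M$ (Theorem~\ref{th:circ}) and for all bound eccentric orbits (Theorem~\ref{th:ecc}).

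Several ingredients are known. The expansions in $\e$ at fixed $\omega r$ and at fixed $r/M$ are classical~\cite{ST}, and they are used with $\nu$ unexpanded in Ref.~\cite{C30}. The monodromy that enters our proof is the one that defines $\nu$~\cite{Nasipak}. Convergence of the multipole sum, with each multipole taken at low PN order, was studied in Ref.~\cite{SLPW}. Our contributions are the truncation rule, its error bound and the control of the sum over all modes.

Sec.~\ref{sec:formalism} recalls the perturbation formalism. Sec.~\ref{sec:series} defines the rearranged series and bounds its error. Sec.~\ref{sec:results} compares the resulting formulas with the exact ones for circular orbits (Sec.~\ref{sec:circ}), eccentric orbits (Sec.~\ref{sec:ecc}) and a Kerr black hole (Sec.~\ref{sec:kerr}). Sec.~\ref{sec:summary} is a summary. The estimates for complex and real frequencies are proved in Appendices~\ref{app:complex} and~\ref{app:real}. We set $G=c=1$ and measure lengths and times in units of $2M$, displaying $M$ where this is clearer. The letters $C$ and $c$ denote positive constants that may change from line to line.

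\section{Regge-Wheeler formalism}
\label{sec:formalism}

We use the variables
\begin{equation}
x=\frac{r}{2M},\quad w=\frac1x,\quad f=1-w,\quad \e=2M\omega,\quad z=\omega r=\e x,\quad \theta=r\frac{d}{dr}.
\end{equation}
For $\ell\ge2$ we put $\Lambda=\ell(\ell+1)$, $\xi=\Lambda/2$ and $\lambda=\xi-1$. The Regge-Wheeler equation is
\begin{equation}
X''+(\e^2-V)X=0,\qquad V=fw^2(\Lambda-3w),
\label{eq:RW}
\end{equation}
where a prime denotes $d/dx_*$ and $x_*=x+\ln(x-1)$. Negative frequencies follow by complex conjugation, so we take $\e>0$ unless $\e$ is said to be complex.

The ingoing and upgoing solutions are $X^\IN=e^{-i\e x_*}y^\IN$ and $X^\UP=e^{i\e x_*}y^\UP$, where
\begin{equation}
(\theta-\ell-1)(\theta+\ell)\,y\pm2iz\,\theta y=w\,(\theta-3)(\theta+1)\,y,
\label{eq:y}
\end{equation}
with the upper sign for $y^\UP$. We require that $y^\UP\to1$ at infinity, and that $y^\IN$ be regular at the horizon with
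\begin{equation}
y^\IN\big|_{x=1}={\cal N}\equiv\frac{\sinh2\pi\e}{2\pi\e}.
\end{equation}
This normalization will make $y^\IN$ an entire function of $\e$ of exponential type. The constant Wronskian and the normalized solutions are
\begin{gather}
W=X^\IN X^{\UP\,\prime}-X^\UP X^{\IN\,\prime}
=w\left[f\,(y^\IN\theta y^\UP-y^\UP\theta y^\IN)+2iz\,y^\IN y^\UP\right],
\label{eq:W}\\
\psi^+=X^\IN/W,\qquad \psi^-={\cal N}X^\UP/W .
\label{eq:psi}
\end{gather}

By a bound orbit we mean a timelike equatorial geodesic $(r_p(t),\varphi_p(t))$ with $r_p$ periodic, of period $T$ and range $[r_{\min},r_{\max}]$. We include all circular orbits with $r_0>3M$. In every case $r_{\min}>3M$. The radiated frequencies are $\omega=m\Omega_\varphi+n\Omega_r$, where $\Omega_\varphi$ is the mean of $\dot\varphi_p$ and $\Omega_r=2\pi/T$. For circular orbits only $n=0$ occurs. Static modes carry no flux and are omitted.

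We take the sources from Ref.~\cite{HE}. They have the form $\tilde G(t)\,\delta(r-r_p)+\tilde F(t)\,\partial_r\delta(r-r_p)$. For odd $\ell+m$ the amplitudes at infinity $(+)$ and at the horizon $(-)$ are
\begin{equation}
C^\pm_{\ell mn}=\frac1T\int_0^Tdt\,e^{i\omega t}\left[\tilde G\,\frac{\psi^\pm}{f}-\tilde F\,\frac{d}{dr}\frac{\psi^\pm}{f}\right]_{r=r_p(t)}.
\label{eq:C0}
\end{equation}
For even $\ell+m$ one replaces $\psi^\pm$ by the Zerilli function~\cite{Chandra}
\begin{equation}
Z^\pm=\frac{1}{\lambda\xi\mp3i\e/2}\left[\left(\lambda\xi+\frac{9u^2f}{\lambda+3u}\right)\psi^\pm+\frac32\,\psi^{\pm\prime}\right],\qquad u=\frac Mr .
\label{eq:chandra}
\end{equation}
After second derivatives are eliminated with Eq.~(\ref{eq:RW}), both cases read
\begin{equation}
C^\pm_{\ell mn}=\frac1T\int_0^Tdt\,e^{i(\omega t-m\varphi_p)}\left[\alpha_0^\pm\,\psi^\pm+\alpha_1^\pm\,\theta\psi^\pm\right]_{r=r_p(t)} .
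\label{eq:C}
\end{equation}
For eccentric orbits we need only the following properties of the explicit sources. The $\alpha_i^\pm$ are polynomial in $\dot r_p$ and rational in $r_p$, with poles at most at $r_p=0$, $2M$ and $-3M/\lambda$, and their coefficients grow at most as a power of $\ell+|\e|$. Hence they are periodic, holomorphic in a fixed strip about the real $t$ axis, and bounded there by a fixed power of $\ell+|\e|$. The energy fluxes are
\begin{equation}
\frac{dE^\pm}{dt}=\frac1{16\pi}\sum_{\ell,m,n}\lambda\xi\,\omega^2\,|C^\pm_{\ell mn}|^2 .
\label{eq:flux}
\end{equation}
The angular momentum fluxes have $m\omega$ in place of $\omega^2$. Up to a constant phase, $\sqrt{\lambda\xi}\,C^+_{\ell mn}$ is the coefficient of ${}_{-2}Y_{\ell m}\,e^{-i\omega(t-r_*)}$ in the waveform $r(h_+-ih_\times)$.

For a circular orbit let $v=(M/r_0)^{1/2}$. Then $\e=2mv^3$, $z=mv$ and $w=2v^2$, and the specific energy is $\tilde E=f/\sqrt{1-3v^2}$. Let $Y$ and $Y_\vartheta$ be the values of $Y_{\ell m}$ and $\partial_\vartheta Y_{\ell m}$ at $(\vartheta,\varphi)=(\pi/2,0)$, and put $d=\xi-m^2$. In even and odd parity respectively, Eq.~(\ref{eq:C0}) equals $-8\pi\mu\tilde E/r_0$ times
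\begin{equation}
\frac{Y}{\xi}\left[\left(\frac{\lambda\xi+3\lambda u+6u^2}{(\lambda+3u)^2}+\frac{ud}{\lambda f}\right)Z^\pm+\frac{f\,\theta Z^\pm}{\lambda+3u}\right],
\qquad
\frac{vY_\vartheta}{\lambda\xi}\,(1+\theta)\psi^\pm .
\end{equation}
On inserting Eq.~(\ref{eq:chandra}) the denominators $\lambda+3u$ cancel. The flux to infinity, divided by its Newtonian value $\frac{32}{5}(\mu/M)^2v^{10}$, becomes
\begin{equation}
F(v)=\frac{5\pi\tilde E^2}{4v^4}\sum_{\ell=2}^\infty\sum_{m=1}^{\ell}m^2\lambda\xi\left|\frac{B_{\ell m}}{xW}\right|^2,
\label{eq:F}
\end{equation}
where
\begin{equation}
B_{\ell m}=\begin{cases}
\dfrac{Y}{\lambda\xi-3imv^3}\left[\xi-3v^2+\dfrac{v^2d}{f}+f\theta+\dfrac{3v^4d}{\lambda\xi}(1+\theta)\right]X^\IN,&\ell+m\text{ even},\\[3mm]
\dfrac{vY_\vartheta}{\lambda\xi}\,(1+\theta)X^\IN,&\ell+m\text{ odd}.
\end{cases}
\label{eq:B}
\end{equation}

As a check take $\ell=m=2$. The leading terms $y^\IN\simeq x^3$ and $y^\UP\simeq-3/z^2$ give $F\to1$. With $X^\IN\propto z^3(1-z^2/14+z^4/504-13\e z/42+\cdots)$ we find $|B_{22}|\propto1-\frac{43}{21}v^2-\frac{536}{189}v^4+\cdots$, in agreement with Eq.~(4) of Ref.~\cite{PZ}.

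\section{Series solutions of the homogeneous Regge-Wheeler equation}
\label{sec:series}

\subsection{Double series and rectangular sums}

We expand $y^\UP$ in $\e$ at fixed $z$, and $y^\IN$ in $\e$ at fixed $x$. Lemma~\ref{lem:bounds} below shows that both are holomorphic at $\e=0$. By Eq.~(\ref{eq:y}) the Taylor coefficients satisfy
\begin{align}
\left[(\theta-\ell-1)(\theta+\ell)+2iz\theta\right]y^\UP_k&=z^{-1}(\theta-3)(\theta+1)\,y^\UP_{k-1},
\label{eq:recup}\\
\left[(\theta-\ell-1)(\theta+\ell)-x^{-1}(\theta-3)(\theta+1)\right]y^\IN_k&=2ix\,\theta y^\IN_{k-1}.
\label{eq:recin}
\end{align}
The points $z=0$ and $x=\infty$ are regular singular points with integer exponents. The Frobenius method and induction on $k$ therefore give
\begin{equation}
y^\UP=\sum_{k\ge0}\e^k\sum_{j\ge-\ell-k}z^{j}\,P^\UP_{kj}(\ln z),\qquad
y^\IN=\sum_{k\ge0}\e^k\sum_{j\ge-\ell-1-k}x^{-j}\,P^\IN_{kj}(\ln x).
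\label{eq:double}
\end{equation}
The $P_{kj}$ are polynomials whose degree is bounded for each $k$. The inner sums converge for $z>0$ and $x>1$ respectively.

Equations (\ref{eq:recup}) and (\ref{eq:recin}) determine the $P_{kj}$ recursively, apart from two constants for each $k$ which are fixed by the boundary conditions. The low frequency expansion of the MST solutions gives all the coefficients in closed form~\cite{MSTR}. The usual PN series of the radial solutions are Eq.~(\ref{eq:double}) with the terms ordered according to $\e\sim v^3$, $z\sim v$ and $x^{-1}\sim v^2$.

We define the \emph{rectangular sums} $y^\UP_{KJ}$ and $y^\IN_{KJ}$ by keeping the finitely many terms of Eq.~(\ref{eq:double}) with
\begin{equation}
k\le K,\qquad j\le J .
\end{equation}
A subscript $KJ$ on any other quantity of Sec.~\ref{sec:formalism} means that these sums replace $y^\UP$ and $y^\IN$. The Wronskian (\ref{eq:W}) is then evaluated at $r_{\min}$, and nothing else is expanded.

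\subsection{Error of the rectangular sums}

We write $\|y\|=|y|+|\theta y|$ and fix $\rho$ with $1/2\le\rho<1$. In this subsection $C$ depends only on $\rho$. The next two lemmas concern complex $\e$ and are proved in Appendix~\ref{app:complex}.

\begin{lemma}\label{lem:transport}
Let $y$ solve Eq.~(\ref{eq:y}), with $\zeta=x$ or $\zeta=z$ as the independent variable.

(a) Along a path with $|w|\le\rho$ and $\int|d\ln\zeta|\le4\pi$, $\|y\|$ changes by at most a factor $e^{C(\ell+\max|z|)}$.

(b) If $\zeta_1$ and $\zeta_2$ lie on one ray, with $|\zeta_1|\le|\zeta_2|$ and $|w|\le\rho$ between them, then
\[
\|y(\zeta_2)\|\le e^{C(\ell+|z_2|)}\,|\zeta_2/\zeta_1|^{\ell+1}\,\|y(\zeta_1)\|,\qquad
\|y(\zeta_1)\|\le e^{C(\ell+|z_2|)}\,|\zeta_2/\zeta_1|^{\ell}\,\|y(\zeta_2)\|.
\]

(c) Let $(Sy)(\zeta)=y(e^{2\pi i}\zeta)$ denote analytic continuation in the region $|w|<1$. If $|\e|\le\delta\equiv1/(250\ell)$, both eigenvalues of $S$ lie within $1/2$ of $1$.
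\end{lemma}

\begin{lemma}\label{lem:bounds}
(a) For $z>0$, $y^\UP$ is holomorphic in the disk $|\e|<z$. For $|\e|\le\rho z$ it satisfies $\|y^\UP\|\le e^{C(\ell+z)}(\ell/z)^\ell$.

(b) For $x\ge1/\rho$, $y^\IN$ is entire in $\e$ and satisfies $\|y^\IN\|\le e^{C(\ell+|\e|x)}x^{\ell+1}$.
\end{lemma}

\begin{theorem}\label{th:radial}
Let $\ell\ge2$, $\e>0$, $K,J\ge0$ and $0<1/(\rho x)\le q\le\rho$. Then
\begin{equation}
\|y^\UP-y^\UP_{KJ}\|\le(\ell/z)^\ell\,\eta,\qquad \|y^\IN-y^\IN_{KJ}\|\le x^{\ell+1}\,\eta,
\end{equation}
where
\begin{equation}
\eta=e^{C(\ell+z/q)}\left[q^K+(1+250\,\ell\e)^K\,q^J\right].
\label{eq:eta}
\end{equation}
\end{theorem}

Every $q$ with $2M/r<q<1$ is allowed for a suitable $\rho$. There is no restriction on the size of $\e$.

\begin{proof}
\emph{Terms with $k>K$.} We apply Cauchy's estimate in $\e$ and Lemma~\ref{lem:bounds}. For $y^\UP$ we use the circle of radius $\rho z$, noting that $\e/(\rho z)\le q$. For $y^\IN$ we use the circle of radius $\e/q$. This gives
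\[
\|\e^ky^\UP_k\|\le e^{C(\ell+z)}(\ell/z)^\ell q^k,\qquad \|\e^ky^\IN_k\|\le e^{C(\ell+z/q)}x^{\ell+1}q^k .
\]
The sum over $k>K$ yields the first term of $\eta$.

\emph{A generating function for the $P_{kj}$.} Let $y$ be $y^\UP$ with $\zeta=z$, or $y^\IN$ with $\zeta=x$. For the moment let $\e$ be complex with $|\e|\le\delta$. By Lemma~\ref{lem:transport}(c) and the Cayley-Hamilton theorem, complex powers of $S$ are given by
\begin{equation}
S^\sigma y=\frac1{2\pi i}\oint_{|s-1|=3/4}s^\sigma\,\frac{(s-{\rm tr}\,S)\,y+Sy}{s^2-s\,{\rm tr}\,S+\det S}\,ds .
\label{eq:power}
\end{equation}
For a new complex variable $\tau$ define
\begin{equation}
{\cal Y}(\zeta,\tau)=(S^\sigma y)(\zeta)\quad\text{at}\quad\sigma=\frac{\tau-\ln\zeta}{2\pi i}.
\end{equation}
One turn of $\zeta$ applies $S$ and lowers $\sigma$ by one. Hence ${\cal Y}$ is single-valued in $\zeta$. It is holomorphic in $(\e,\zeta,\tau)$ for $|w|<1$, and ${\cal Y}(\zeta,\ln\zeta)=y(\zeta)$.

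At $\e=0$ the exponents are integers, so the denominator in Eq.~(\ref{eq:power}) is $(s-1)^2$. Each Taylor coefficient of ${\cal Y}$ in $\e$ is thus a residue at $s=1$, and is a polynomial in $\tau$. A function has at most one representation as a polynomial in $\ln\zeta$ with single-valued coefficients. It follows that $P_{kj}(\tau)$ is the coefficient of $\e^kz^j$, or of $\e^kx^{-j}$, in the Taylor-Laurent expansion of ${\cal Y}$.

On the contour the denominator has modulus at least $1/16$, and $|\ln s|\le\ln4<\pi/2$. Therefore
\begin{equation}
|{\cal Y}(\zeta,\tau)|\le C\,e^{|\tau-\ln\zeta|/4}\left(|y(\zeta)|+|y(e^{2\pi i}\zeta)|\right).
\label{eq:Ybound}
\end{equation}

\emph{Terms with $k\le K$ and $j>J$.} Now $\e$, $z$ and $x$ again have their physical values. We estimate $P_{kj}$ by Cauchy's inequality, with the frequency on the circle of radius $\delta$ and with $\zeta$ on the circle
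\[
|\zeta|=\ell+2z/q\quad(\text{up}),\qquad|\zeta|=\rho^{-1/2}\quad(\text{in}).
\]
There $|y|\le e^{C(\ell+z/q)}$ for $0\le\arg\zeta\le4\pi$, by Lemmas~\ref{lem:bounds} and~\ref{lem:transport}(a) with $\sqrt\rho$ in place of $\rho$. Put $\varrho=z/|\zeta|$ in the first case and $\varrho=|\zeta|/x$ in the second. In both, $\varrho\le\sqrt\rho\,q$. We let $\tau$ range over the unit disk about $\ln z$ or $\ln x$, which also controls $dP_{kj}/d\tau$. By Eq.~(\ref{eq:Ybound}), the $(k,j)$ term of Eq.~(\ref{eq:double}) with $j\ge1$ has norm at most
\[
e^{C(\ell+z/q)}\,(\e/\delta)^k\,(j+2)\,\varrho^{\,j-1/4}.
\]
We have $\sum_{k\le K}(\e/\delta)^k\le(1+\e/\delta)^K$ and $\sum_{j>J}(j+2)\varrho^{\,j-1/4}\le Cq^J$. Since $x^{\ell+1}\ge1$ and $(\ell/z)^\ell\ge e^{-z}$, this yields the second term of $\eta$.
\end{proof}

The proof shows why the branch points of $\nu$ do no harm. The logarithm of the monodromy is used only in the small disk $|\e|\le\delta$, to bound individual coefficients. Beyond that disk single terms may grow with $k$, but their sums over $j$ do not. Taking $J$ large enough preserves this cancellation.

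\subsection{The Wronskian and the mode amplitudes}
\label{sec:wronskian}

To divide by $W_{KJ}$ we need a lower bound on $W$ of the same size as the product of the bounds in Lemma~\ref{lem:bounds}. It is proved in Appendix~\ref{app:W}.

\begin{lemma}\label{lem:W}
For all $\ell\ge2$ and $\e>0$, $|W|\ge e^{-C\ell}(\ell/\e)^\ell$ with an absolute constant $C$.
\end{lemma}

For a given orbit, choose $q$ admissible at $r_{\min}$ and evaluate $\eta$ at $z=\omega r_{\max}$. Note that $w\,x^{\ell+1}(\ell/z)^\ell=(\ell/\e)^\ell$. Equation~(\ref{eq:W}), Lemma~\ref{lem:bounds} and Theorem~\ref{th:radial} give
\[
|W_{KJ}-W|\le e^{C(\ell+z)}(\ell/\e)^\ell(\eta+\eta^2).
\]
We now use Lemma~\ref{lem:W} and ${\cal N}\le e^{2\pi z}$, and enlarge the constant in Eq.~(\ref{eq:eta}). Whenever $\eta\le1/2$ we obtain, along the orbit,
\begin{equation}
\left|\frac{W_{KJ}}{W}-1\right|\le\eta,\qquad
\|\psi^+_{KJ}-\psi^+\|\le x\,(z/\ell)^\ell\,\eta,\qquad
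\|\psi^-_{KJ}-\psi^-\|\le x^{-\ell}\,\eta .
\label{eq:psierr}
\end{equation}
In particular $W_{KJ}\ne0$. By Eq.~(\ref{eq:C}), for each fixed mode and each $q\in(2M/r_{\min},1)$,
\begin{equation}
(C^\pm_{\ell mn})_{KJ}=C^\pm_{\ell mn}+O(q^K)\qquad\text{if}\qquad
J\ge K\left(1+\frac{\ln(1+250\,\ell|\e|)}{\ln(1/q)}\right).
\label{eq:mode}
\end{equation}
Any $q>1/3$ is allowed at the ISCO, and $q=2/3$ is allowed for every $r_0>3M$.

\section{Comparison with the exact results}
\label{sec:results}

It remains to control the modes that are left out. The following lemma is proved in Appendices~\ref{app:decay} and~\ref{app:rate}.

\begin{lemma}\label{lem:decay}
(a) For each bound orbit there are $C,c>0$ such that $|C^\pm_{\ell mn}|\le Ce^{-c(\ell+|n|)}$.

(b) For a circular orbit with $r_0\ge4M$, put
\[
\beta=\frac{v}{\sqrt{1-2v^2}},\qquad Q(v)=\left(\frac{\beta\,e^{\sqrt{1-\beta^2}}}{1+\sqrt{1-\beta^2}}\right)^2 .
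\]
Then $\|\psi^+(r_0)\|\le C\ell\,Q^{\ell/2}$ for $1\le m\le\ell$, with $C$ depending only on $r_0$.
\end{lemma}

\subsection{Total energy flux to infinity for circular orbits}
\label{sec:circ}

Let $F_L$ be the sum (\ref{eq:F}) restricted to $\ell\le L$, and let $F_{LKJ}$ be the same sum built from the rectangular sums. The phase $e^{-i\e x_*}$ drops out of $|B_{\ell m}|^2$, so $F_{LKJ}$ is a rational function of $v$ and $\ln v$.

\begin{theorem}\label{th:circ}
There is an absolute constant $A$ with the following property. If $L\ge2$, $K\ge AL$ and $J\ge65K\ln L$, then
\begin{equation}
|F_{LKJ}(v)-F_L(v)|\le\frac{v^{4L}}{1-3v^2}\qquad\text{for all }0<v<1/\sqrt3 .
\label{eq:main}
\end{equation}
For such $K$ and $J$:

(i) For each $v<1/\sqrt3$ there are $C,c>0$ with $|F_{LKJ}-F|\le Ce^{-cL}$.

(ii) For $r_0\ge4M$, $\limsup_{L\to\infty}|F_{LKJ}-F|^{1/L}\le Q(v)$. At the ISCO, $Q=e^{\sqrt3}/(2+\sqrt3)^2<0.41$.

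(iii) At fixed $L$, $K$ and $J$, $F_{LKJ}-F=O(v^{2L-2})$ as $v\to0$.
\end{theorem}

\begin{proof}
Take $\rho=7/8$ and $q=3v/2$. Then $2v^2/\rho\le q\le\sqrt3/2<\rho$ and $z/q\le\ell$, so all constants are absolute. For $\ell\le L$ we have $1+250\ell\e\le97L^2\le L^9$. The condition on $J$ gives $(\sqrt3/2)^{J-K}\le L^{-9K}$. Also $q\le v^{1/4}$ for $v<1/\sqrt3$. Hence
\[
\eta\le2e^{CL}v^{K/4},
\]
which is below $1/2$ if $A$ is large.

The coefficients in Eq.~(\ref{eq:B}) are bounded by a power of $\ell$, and $z/\ell\le v$. Lemmas~\ref{lem:bounds} and~\ref{lem:W} and Eq.~(\ref{eq:psierr}) therefore give
\begin{equation}
\left|\frac{B_{\ell m}}{xW}\right|\le(Cv)^\ell,\qquad
\left|\left(\frac{B_{\ell m}}{xW}\right)_{KJ}-\frac{B_{\ell m}}{xW}\right|\le(Cv)^\ell\eta .
\label{eq:Bbound}
\end{equation}
We insert these into Eq.~(\ref{eq:F}) and use $v^{2\ell-4}\le1$ and $\tilde E^2\le1/(1-3v^2)$. The result is $|F_{LKJ}-F_L|\le e^{CL}v^{K/4}/(1-3v^2)$. Since $v<1/\sqrt3$, a large enough $A$ gives Eq.~(\ref{eq:main}).

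Statement (i) now follows from Lemma~\ref{lem:decay}(a). Statement (ii) follows from Lemma~\ref{lem:decay}(b), because $v^4\le\beta^2\le Q$; at the ISCO $\beta=1/2$. For (iii), the first bound in Eq.~(\ref{eq:Bbound}) shows that $F-F_L=O(v^{2L-2})$.
\end{proof}

By (iii), re-expanding $F_{LKJ}$ for small $v$ reproduces the PN series through $v^{2L-3}$. For $L=24$ this includes the whole 22PN flux of Ref.~\cite{F22}. The rectangular sums contain powers of $v$ up to $N=3K+2J$. For the smallest allowed $K$ and $J$ we have $N=O(L\ln L)$, so the error in (i) is $O(e^{-cN/\ln N})$.

\subsection{Waveforms and fluxes for eccentric orbits}
\label{sec:ecc}

For an eccentric orbit we keep the modes with $\ell\le L$ and $|n|\le L$. The integral (\ref{eq:C}) is taken along the exact geodesic, with no expansion in the eccentricity.

\begin{theorem}\label{th:ecc}
For each bound orbit there are $A,C,c>0$ with the following property. If $L\ge2$, $K\ge AL$ and $J\ge AK\ln L$, then the rectangular sums give the energy and angular momentum fluxes, both to infinity and into the horizon, with error at most $Ce^{-cL}$. The same bound holds for the oscillatory part of $r(h_+-ih_\times)$, uniformly in retarded time and direction.
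\end{theorem}

\begin{proof}
Take $q=\rho=7/8$, which is admissible because $x>3/2$. The retained modes have $|\e|\le CL$ and $|z|\le CL$. Hence $\eta\le e^{CL}[q^K+(CL^2)^Kq^J]$. We use Eqs.~(\ref{eq:C}) and (\ref{eq:psierr}) with $(z/\ell)^\ell\le e^z$. Each retained amplitude then has error at most $Ce^{CL}\eta$, which is at most $Ce^{-L}$ if $A$ is large. This bound does not deteriorate when $m\Omega_\varphi+n\Omega_r$ is close to zero.

There are $O(L^3)$ retained modes. By Lemma~\ref{lem:decay}(a) their amplitudes are bounded, and the omitted amplitudes decay exponentially in $\ell+|n|$. The weights in Eq.~(\ref{eq:flux}) and in the waveform grow only polynomially. Summing over the modes proves the theorem.
\end{proof}

\subsection{Individual modes for a Kerr black hole}
\label{sec:kerr}

For a fixed mode, the proof of Theorem~\ref{th:radial} uses only qualitative properties of the radial equation, and these persist with spin. Let $|\chi|<1$ be the dimensionless spin and put
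\[
\varkappa=\sqrt{1-\chi^2},\quad r_\pm=M(1\pm\varkappa),\quad x=\frac{r-r_-}{r_+-r_-},\quad z=\omega(r-r_-)=\varkappa\e x .
\]
The radial Teukolsky equation of spin weight $-2$~\cite{Teukolsky} is
\begin{gather}
x(x-1)\frac{d^2R}{dx^2}-(2x-1)\frac{dR}{dx}+\left[\frac{H^2+2i(2x-1)H}{x(x-1)}-8iz-4i\e(1-\varkappa)-\lambda_{\rm T}\right]R=0,
\label{eq:teuk}\\
H=z(x-1)+\e x+\frac{\e(1-\varkappa)-m\chi}{2\varkappa}.\nonumber
\end{gather}
We write the spheroidal eigenvalue as $\lambda_{\rm T}=(\ell-1)(\ell+2)+\e\hat\lambda$. While expanding in $\e$ we hold $\hat\lambda$ fixed at its value for the physical frequency. With $H_1=H|_{x=1}$, we normalize
\[
R^\IN\sim\frac{(x-1)^{2-iH_1}}{\Gamma(3-2iH_1)}\quad(x\to1),\qquad R^\UP\sim z^{3+i\e}e^{iz}\quad(z\to\infty).
\]

\begin{theorem}\label{th:kerr}
Fix $\chi$, $\ell$, $m$, $\omega>0$ and $0<q<1$. Then $R^\UP$ and $R^\IN$ have double series of the form (\ref{eq:double}), with $j$ bounded below for each $k$. There is a constant $A$ such that, for $J\ge AK$, their rectangular sums satisfy $\|R-R_{KJ}\|=O(q^K)$, uniformly on compact subsets of $x>1/q$.
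\end{theorem}

\begin{proof}
The gamma function cancels the poles of the Frobenius coefficients at $x=1$, so $R^\IN$ is entire in $\e$ at fixed $x$. For $\e$ in a bounded set and $z$ large, the standard Volterra construction at an irregular singular point~\cite{Olver} converges uniformly and gives $R^\UP$ holomorphic in $\e$. The finite singular points are $z=0$ and $z=\varkappa\e$. Continuation along the real axis thus shows that $R^\UP$ is holomorphic for $\varkappa|\e|<z$.

At $\e=0$, the points $z=0$ and $x=\infty$ are regular singular points with solutions that behave as the integer powers $\ell+2$ and $1-\ell$. This gives the double series. It also shows that both eigenvalues of $S$ equal $1$ at $\e=0$. By continuity, the conclusion of Lemma~\ref{lem:transport}(c) holds for some $\delta\in(0,1)$.

The three steps in the proof of Theorem~\ref{th:radial} now apply, with the first circle of radius $\rho z/\varkappa$. The solutions are bounded on all the circles used there, by compactness. The error is therefore $O(q^K+(1+\e/\delta)^Kq^J)$, and the claim follows.
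\end{proof}

The Teukolsky amplitude of a bound orbit is an orbit average, linear in $R$ and $\theta R$, divided by the Wronskian~\cite{ST}. With the exact spheroidal harmonic in the source, it thus converges at the same rate whenever the Wronskian is nonzero, that is, whenever it is defined. For $\chi=0.9$ the prograde ISCO is at $r_0=2.32M$, where $1/x<1/2$, so every mode converges as $O(2^{-K})$. This includes $\ell=m=3$, for which the convergence domain found in Ref.~\cite{PZ} falls just short of the ISCO.

\section{Summary}
\label{sec:summary}

We have shown that the PN series of the homogeneous Regge-Wheeler solutions converge everywhere outside the horizon when they are summed over suitable rectangles. The branch points of $\nu$ that limit the PN series and the resummation of Ref.~\cite{PZ} impose no restriction on these sums. The resulting formulas reproduce any prescribed PN order of the circular flux. They converge to the exact waveform and total fluxes for every circular orbit outside the light ring and for every bound eccentric orbit.

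Our results concern convergence and its rate. We have not generated new coefficients or made numerical comparisons. The conditions on $K$ and $J$ are sufficient but have not been optimized, and we have not evaluated the constant $A$. A rule such as $K=L^2$, $J=L^3$ satisfies them for every orbit once $L$ is large. At a given low order, existing resummations may be more accurate inside their own domains of convergence.

The next step is the total flux for a Kerr black hole, which we have not proved to converge. It requires versions of Lemmas~\ref{lem:transport}--\ref{lem:decay} that are uniform in the mode numbers in the presence of superradiance.

\appendix

\section{Estimates for complex frequency}
\label{app:complex}

\subsection{Proof of Lemma~\ref{lem:transport}}

Put $X=y\exp(\pm i\int z\,d\ln\zeta/f)$, with the integral starting at the initial point of the path. On the paths in (a) and (b) the exponent is at most $C\max|z|$ in modulus. It therefore suffices to prove those parts for $X$, which satisfies
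\begin{equation}
\theta^2X-\theta X-\Lambda X=U,\qquad U=\frac wf\left[(\Lambda-3)X-\theta X\right]-\frac{z^2}{f^2}X .
\label{eq:X}
\end{equation}
For $|w|\le\rho$, the quantity $D=|X|+|\theta X|/(\ell+|z|)$ obeys
\begin{equation}
|dD|\le C(\ell+|z|)\,D\,|d\ln\zeta| .
\label{eq:gron}
\end{equation}
Gronwall's inequality proves (a). On the part of a ray where $|z|\ge\ell$, it bounds the change of $D$ by a factor $e^{C|z_2|}$.

Where $|z|\le\ell$, write $X=X_1+X_2$ and $\theta X=(\ell+1)X_1-\ell X_2$. Then
\begin{equation}
\theta X_1=(\ell+1)X_1+\frac{U}{2\ell+1},\qquad\theta X_2=-\ell X_2-\frac{U}{2\ell+1}.
\label{eq:system}
\end{equation}
In the norm $|X_1|+|X_2|$, the terms in $U$ form a linear perturbation of norm at most
\[
g=\left(\ell+\tfrac32\right)|w/f|+\frac{|z/f|^2}{\ell+\frac12}.
\]
Along a ray, the logarithmic derivative of $|X_1|+|X_2|$ thus lies between $-\ell-g$ and $\ell+1+g$. Also $\int g\,d\ln|\zeta|\le C\ell$ on this part of the ray. The norms used differ from $\|X\|$ by factors polynomial in $\ell+|z|$. This proves (b).

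For (c), note that when $|\e|\le\delta$ there is a circle on which $|w|\le1/(50\ell)$ and $|z|\le1/5$. On it $g<0.052$. The unperturbed flow of Eq.~(\ref{eq:system}) around the circle preserves the norm and returns to the identity. The monodromy of $X$ therefore differs from the identity by at most $e^{2\pi\cdot0.052}-1<0.39$. That of $y$ has the additional factor $e^{\pm2\pi\e}$, which is within $0.013$ of $1$. This proves (c). \qed

\subsection{Proof of Lemma~\ref{lem:bounds}}

(a) In the half-plane ${\rm Re}\,z\ge|\e|/\rho$, ${\rm Re}\,z>0$, consider
\begin{equation}
y(z)=1+\int_z^{z+i\infty}\frac{e^{2i\phi}-1}{2i}\left(\Lambda-\frac{3\e}{s}\right)y(s)\,\frac{ds}{s^2},\qquad
\phi=\int_z^s\frac{ds_1}{1-\e/s_1},
\end{equation}
with vertical paths. Since ${\rm Re}(1-\e/s_1)>0$, we have ${\rm Im}\,\phi\ge0$ and $|e^{2i\phi}|\le1$. The Volterra iteration converges locally uniformly to a solution of Eq.~(\ref{eq:y}), holomorphic in $z$ and $\e$, with
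\[
|y-1|\le\exp\left[\pi(\Lambda+3)/{\rm Re}\,z\right]-1 .
\]
It tends to $1$ as $z\to+\infty$, so it is $y^\UP$. Holomorphy in $|\e|<z$ follows because $\rho<1$ is arbitrary.

Differentiating the integral equation gives $\|y^\UP\|\le Cze^{C\ell}$ for $z\ge\ell$. This is the claim for $z\ge\ell$, since $(\ell/z)^\ell\ge e^{-z}$. For $z<\ell$ we apply the second inequality of Lemma~\ref{lem:transport}(b) between $z$ and $\ell$.

(b) The equation for $y^\IN$ is
\[
x^2(x-1)\frac{d^2y}{dx^2}+(x-2i\e x^3)\frac{dy}{dx}-(\Lambda x-3)y=0 .
\]
Put $y^\IN={\cal N}\sum_pa_p(x-1)^p$ with $a_0=1$. Then $p(p-2i\e)a_p$ is a linear combination of $a_{p-1}$, $a_{p-2}$ and $a_{p-3}$, with coefficients polynomial in $\e$ and of size $O((p+\ell+|\e|)^2)$. In particular $a_1=(\Lambda-3)/(1-2i\e)$. Each $a_p$ has at most simple poles, at $2i\e=1,\dots,p$, so ${\cal N}a_p$ is entire.

Consider the circle $|2\e|=p_0+\frac12$, with $p_0\ge0$ an integer, and put $\kappa=\ell+p_0+1$. On it
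\[
|a_p|\le\frac{C_1(p+\kappa)^2}{p\,|p-2i\e|}\max_{p'<p}|a_{p'}|,
\]
where $C_1\ge1$ is absolute and the prefactor is at least $1$. Among the numbers $|p'-p_0-\frac12|$ with $1\le p'\le p$, the $j$th smallest is at least $j/4$. Hence $\prod_{p'\le p}|p'-2i\e|\ge p!/4^p$, and
\[
|a_p|\le(4C_1)^p\binom{p+\kappa}{p}^2\le4^\kappa(16C_1)^p .
\]
Also $|{\cal N}|\le e^{2\pi|\e|}$. By the maximum principle, $|{\cal N}a_p|\le e^{C\kappa}(16C_1)^p$ inside the circle. Thus, at $x_0=\min\{1+1/(32C_1),1/\rho\}$, $y^\IN$ is entire and $\|y^\IN\|\le e^{C(\ell+|\e|)}$. Lemma~\ref{lem:transport}(b), with $1/x_0$ in place of $\rho$, completes the proof. \qed

\section{Estimates for real frequency}
\label{app:real}

\subsection{Uniform bounds}

We have $dV/dw=w[12w^2-3(\Lambda+3)w+2\Lambda]$, which has exactly one zero in $0<w<1$. So $V$ has a single maximum, and the barrier $\{V>\e^2\}$ is an interval, possibly empty. We also note that
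\begin{equation}
V\ge\ell^2f/x^2\qquad\text{for }x\ge3/2 .
\label{eq:Vlow}
\end{equation}

Let $\psi$ be $\psi^+$ or $\psi^-$. It is a scattering solution whose incident amplitude has modulus $1/(2\e)$. By conservation of the current ${\rm Im}\,\bar\psi\psi'$, the reflected and transmitted amplitudes are no larger. In particular $|W|\ge2\e{\cal N}\ge2\e$.

The function $|\psi'|^2+(\e^2-V)|\psi|^2$ has derivative $-V'|\psi|^2$. It first decreases and then increases, so it is bounded by the larger of its limits at the two ends. This gives the first of the inequalities
\begin{equation}
|\psi'|^2+(\e^2-V)|\psi|^2\le1,\qquad|\psi|''\ge(V-\e^2)|\psi| .
\label{eq:energy}
\end{equation}
For the second, the current is nonzero, so $\psi$ has no zeros, and $|\psi|''=(V-\e^2)|\psi|+({\rm Im}\,\bar\psi\psi')^2/|\psi|^3$.

Outside the barrier $|\psi'|\le1$, and inside it $|\psi|$ is convex. Hence
\begin{equation}
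\big|\,|\psi|'\big|\le1\ \text{ everywhere},\qquad\int_{V>\e^2}(V-\e^2)|\psi|\,dx_*\le2 .
\label{eq:lip}
\end{equation}
If $\e\ge\ell/16$, then $V\le\e^2/2$ at $x=32$, and Eq.~(\ref{eq:energy}) bounds $|\psi|$ there. If $\e<\ell/16$, then $V-\e^2\ge c$ on $2\le x\le3$, and the integral bounds $|\psi|$ at some point of that interval. In both cases, on any compact interval of $x_*$,
\begin{equation}
|\psi|\le C,\qquad|\psi'|\le C\ell,
\label{eq:apriori}
\end{equation}
uniformly in $\ell$ and $\e$.

\subsection{Proof of Lemma~\ref{lem:W}}
\label{app:W}

\emph{Monotonicity.} We first show that, for $\e\le\ell/4$, $|X^\IN|$ increases from the horizon to the outer turning point. The argument is of the type used by Hartman for Bessel functions~\cite{Hartman}. A direct calculation gives
\begin{align*}
V'&=f(1-f)^3\left[(\Lambda-3)(1-3f)+6f(1-2f)\right],\\
V''&=f(1-f)^4\left[(\Lambda-3)(1-10f+15f^2)+6f(2-11f+12f^2)\right].
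\end{align*}
Both are positive for $0<f\le1/10$. The function $p=|X^\IN|^2$ satisfies $p'''+4(\e^2-V)p'=2V'p$. Therefore
\[
{\cal E}\equiv p''^2+4(\e^2-V)p'^2-4V'pp'\qquad\text{obeys}\qquad{\cal E}'=-8V'p'^2-4V''pp' .
\]
At the horizon ${\cal E}\to0$, and $p'>0$ nearby because ${\rm Re}\,a_1>0$. Suppose $p'$ had a first zero in $f\le1/10$. The equation for ${\cal E}'$ would give ${\cal E}<0$ there, whereas the definition gives ${\cal E}=p''^2\ge0$. So $p'>0$ up to $f=1/10$. At that point $V=0.081(\Lambda-2.7)>\ell^2/16\ge\e^2$, so it lies in the barrier. Convexity then keeps $|X^\IN|'$ positive up to the outer turning point.

\emph{Growth through the barrier.} If $\e\ge\ell/16$, the lemma follows from $|W|\ge2\e$. Otherwise put $x_2=\ell/(2\e)>8$. By Eq.~(\ref{eq:Vlow}) the interval $[2,x_2]$ lies in the barrier. On it $s=\theta\ln|X^\IN|$ is positive, and by Eq.~(\ref{eq:energy})
\begin{equation}
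f(\theta s+s^2-s)+ws\ge\Lambda-3w-z^2/f .
\label{eq:riccati}
\end{equation}
Let $s_0=(\ell+1)(1-2w-2z^2/\Lambda)$. Wherever $s_0\ge0$ we have $\theta s_0<2(\ell+1)w$ and $s_0^2-s_0\le\ell s_0$. Using $2\Lambda\ge3\ell+6$ and $f\ge1/2$, we find
\[
f(\theta s_0+s_0^2-s_0)+ws_0<\Lambda-2\Lambda w-2z^2+3(\ell+1)w\le\Lambda-3w-z^2/f .
\]
At $x=2$, $s>0>s_0$. At a first point with $s=s_0$ we would have $\theta s\le\theta s_0$, contradicting Eq.~(\ref{eq:riccati}). Hence $s>s_0$ on $[2,x_2]$.

We integrate this, using $|X^\IN(2)|\ge{\cal N}\ge1$ and $z\le\ell/2$. The result is
\[
|X^\IN(x_2)|\ge(x_2/2)^{\ell+1}e^{-5(\ell+1)/4},\qquad s(x_2)\ge(\ell+1)/4 .
\]
Finally, Eq.~(\ref{eq:lip}) at $x_2$ gives $|W|\ge|X^\IN|'=fs|X^\IN|/x_2\ge e^{-C\ell}(\ell/\e)^\ell$. \qed

\subsection{Proof of Lemma~\ref{lem:decay}(a)}
\label{app:decay}

In our units $\omega=\e$, which we take positive. Put $\kappa=\ell+\e$. Constants may depend on the orbit. The orbit is timelike, so for some $\beta_0<1$
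\[
\dot x_*^2+x^2\dot\varphi_p^2/f\le\beta_0^2 .
\]
Choose $\gamma>0$ with $\beta_1\equiv\beta_0\sqrt{1+2\gamma}<1$.

The integrand of Eq.~(\ref{eq:C}) is periodic and holomorphic in a fixed strip. We shift the contour to $t+ih$, with $h>0$ small. The exponential factor then has modulus at most $\exp[-h(\e-\ell|\dot\varphi_p|)+Ch^2\ell]$.

The point $x_*$ moves by $ih\dot x_*+O(h^2)$. Let $k_0=|\e^2-V|^{1/2}$ at the real point, and $k^2=k_0^2+Ch\kappa^2$. Then $|\e^2-V|\le k^2$ on the segment joining the two points. Along it, $|\psi|+|\psi'|/k$ grows at most at the exponential rate $k$. So for fixed $h$ the shifted integrand is at most a constant times a power of $\kappa$ times
\begin{equation}
\|\psi(r_p(t))\|\,\exp\left[-h\left(\e-\ell|\dot\varphi_p|-k_0|\dot x_*|\right)+Ch^{3/2}\kappa\right],
\label{eq:shift}
\end{equation}
where $C$ is independent of $h$. At each real $t$ there are two cases.

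Suppose $V\le(1+\gamma)\e^2$. Then $\kappa\le C\e$ by Eq.~(\ref{eq:Vlow}). The same equation and the Cauchy-Schwarz inequality give
\[
\ell|\dot\varphi_p|+k_0|\dot x_*|\le\beta_0\sqrt{V+k_0^2}\le\beta_1\e .
\]
With Eq.~(\ref{eq:apriori}), the expression (\ref{eq:shift}) is at most $C\ell\,e^{-ch\kappa}$ for small $h$.

Suppose instead $V>(1+\gamma)\e^2$. Then $\kappa\le C\ell$. Since $|V'|\le C\ell^2$, we have $V-\e^2\ge c\ell^2$ on an interval of fixed length centered at the particle. We compare $|\psi|$ with a hyperbolic cosine, using Eqs.~(\ref{eq:energy}) and (\ref{eq:apriori}). This gives $|\psi|\le Ce^{-c\ell}$ on the middle half of the interval, and Eq.~(\ref{eq:RW}) then gives $\|\psi\|\le C\ell^2e^{-c\ell}$ at its center. The exponential in Eq.~(\ref{eq:shift}) is at most $e^{Ch\ell}$, so the product is again exponentially small for small $h$.

One choice of $h$ serves for all $t$ and all modes. Hence $|C^\pm_{\ell mn}|\le Ce^{-c\kappa}$. The claim follows from $|n|\Omega_r\le|\omega|+\ell|\Omega_\varphi|$. For a circular orbit the integrand is constant, and the argument applies with any $T$. \qed

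\subsection{Proof of Lemma~\ref{lem:decay}(b)}
\label{app:rate}

Let $\Omega=2v^3$ be the orbital frequency. Put $\sigma=\sqrt f/x$ and $b=(\sigma^2-\Omega^2)^{1/2}$. Outside the orbit $b$ decreases, and it vanishes at some radius $r_b$. On $[r_0,r_b]$ we have $V-\e^2\ge\ell^2b^2$ by Eq.~(\ref{eq:Vlow}). Since $\e\le\ell/4$ for $r_0\ge4M$, Appendix~\ref{app:W} shows that $|\psi^+|'\ge0$ there.

Take $r_1\in[r_0,r_b)$ and $\Phi=\cosh(\ell\int_{r_1}^rb\,dx_*)$. Then $\Phi''\le\ell^2b^2\Phi$, while $|\psi^+|''\ge\ell^2b^2|\psi^+|$. So $|\psi^+|'\Phi-|\psi^+|\Phi'$ starts nonnegative and does not decrease, and $|\psi^+|/\Phi$ is nondecreasing. By Eq.~(\ref{eq:apriori}) at $r_b$,
\[
|\psi^+(r_1)|\le C\exp\left(-\ell\int_{r_1}^{r_b}b\,dx_*\right).
\]
We use this for $r_1$ within a distance $O(1/\ell)$ of $r_0$. Equation~(\ref{eq:RW}) then gives $\|\psi^+(r_0)\|\le C\ell\,e^{-\ell I}$, where $I=\int_{r_0}^{r_b}b\,dx_*$.

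Finally, $|dx_*|=|dw|/\sigma^2$ and $0<d\sigma/dw=(1-3w/2)/\sqrt{1-w}\le1$. At the orbit $\sigma=\Omega/\beta$. Hence
\[
I\ge\int_\Omega^{\Omega/\beta}\frac{\sqrt{\sigma^2-\Omega^2}}{\sigma^2}\,d\sigma={\rm arccosh}\frac1\beta-\sqrt{1-\beta^2}=-\frac12\ln Q ,
\]
which proves the claim. \qed

\end{document}
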